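# Two one-variable perturbations make a cyclic feedback system Morse–Smale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Zhou proved that Morse–Smale systems form a dense $G_\delta$ set, in the $C^1$ topology, among dissipative bidirectional cyclic negative feedback systems. We show that all couplings, and all but two equations, can be kept fixed. It suffices to add terms $g_1(x_1)$ and $g_2(x_2)$ to two adjacent equations, and one term suffices for unidirectional systems. For each compact set, the good perturbations are open, dense and prevalent in $C^r$, $1\le r\le\infty$. No dissipativity is needed, and the feedback may have either sign. The number two is optimal.

## 1. Setting and results

Fix $n\ge3$, an open convex set $\Omega\subset\mathbb R^n$, and $\sigma=\pm1$. For $v\in\mathbb R^n$ put $v_0=\sigma v_n$ and $v_{n+1}=\sigma v_1$. Let $\mathcal M^\sigma$ consist of the matrices
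$$(Av)_i=c_iv_{i-1}+d_iv_i+b_iv_{i+1},\qquad b_i,c_i\ge0,$$
for which all $b_i>0$ or all $c_i>0$. Let $\mathcal L^\sigma_r$ be the set of $C^r$ vector fields on $\Omega$ with $Df(x)\in\mathcal M^\sigma$ for all $x$. Function spaces carry the compact-open $C^r$ topology. The class studied in [CZ] is $\mathcal L_1^-$.

A *critical element* is an equilibrium or a periodic orbit. Its *index* $i(\gamma)$ is the number of unstable eigenvalues or multipliers. A *connection* is a complete orbit, not itself a critical element, that converges to critical elements $\gamma^\pm$ as $t\to\pm\infty$. It is a *saddle connection* if $\gamma^\pm$ are hyperbolic equilibria of equal index, possibly the same one.

A field is **Morse–Smale on a compact set** $K\subset\Omega$ if:

- **(M1)** $K$ contains finitely many critical elements, all hyperbolic.
- **(M2)** Every other complete orbit in $K$ is a connection along which $W^u(\gamma^-)$ and $W^s(\gamma^+)$ are transverse.
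- **(M3)** These connections form no cycle. In particular, none is homoclinic.

A field that is Morse–Smale on every compact set is Kupka–Smale.

### Previous results

Mallet-Paret and Smith [MS] proved the Poincaré–Bendixson theorem for unidirectional systems. Automatic transversality is due to Fusco and Oliva [FO] for positive feedback, and to Wang and Zhou [WZ] for unidirectional negative feedback. Generic Morse–Smale theorems are known for positive feedback (Percie du Sert [P]) and for parabolic equations on the circle (Joly and Raugel [JR]).

The best result I know for negative feedback is that of Cheng and Zhou [CZ]. For a ball $\overline B(o,R)\subset\Omega$, let $\mathcal D_{o,R}$ be the set of fields with $\langle f(x),x-o\rangle<0$ whenever $|x-o|\ge R$. They prove automatic transversality, the generic Kupka–Smale property in $\mathcal L^-_1$, and the following theorem.

> The Morse–Smale fields contain a dense $G_\delta$ subset of $\mathcal L_1^-\cap\bigcup_{o,R}\mathcal D_{o,R}$.

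Their proof smooths every equation, makes every coupling strictly bidirectional, and adds functions of two variables. It therefore gives no information about systems with prescribed couplings. They do not claim openness, $C^r$ density, a measure-theoretic statement, or structural stability. I know of no later improvement, although I could not search the literature.

### New results

For a set $\mathcal J$ of nodes and $g\in X:=C^r(\mathbb R)^{\mathcal J}$, put
$$f_g(x)=f(x)+\sum_{j\in\mathcal J}g_j(x_j)\,\mathbf e_j .$$
The off-diagonal entries of $Df_g$ equal those of $Df$, so $f_g\in\mathcal L_r^\sigma$ whenever $f\in\mathcal L_r^\sigma$.

A Borel set $G\subset X$ is *prevalent* if some compactly supported probability measure gives full measure to every translate of $G$. Prevalent sets are dense, and countable intersections of them are prevalent [HSY].

**Theorem A.** *Let $1\le r\le\infty$ and $f\in\mathcal L^\sigma_r$. Take $\mathcal J=\{1,2\}$. Alternatively, take $\mathcal J=\{1\}$ if*
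$$\partial_2f_1\equiv\partial_1f_n\equiv0,\tag{U}$$
*as holds for unidirectional systems $\dot x_i=f_i(x_{i-1},x_i)$.*

1. *For every compact $K\subset\Omega$, the set of $g$ such that $f_g$ is Morse–Smale on $K$ is open, dense and prevalent in $X$. In particular, it contains polynomial $g$ arbitrarily close to $0$.*
2. *For a residual and prevalent set of $g$, the field $f_g$ is Morse–Smale on every compact subset of $\Omega$.*
3. *If $r\ge2$, the conclusion of 2 holds almost surely for $g_j(s)=\sum_{k\ge0}a_{jk}s^k/k!$, where the $a_{jk}$ are independent and uniform on $[-\varepsilon,\varepsilon]$, for any $\varepsilon>0$.*

For example, a Goodwin oscillator becomes Morse–Smale on a given compact set after an arbitrarily small polynomial change in the degradation law of one species. Density also follows within polynomial systems, within analytic systems, and within systems with any fixed couplings.

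**Proposition B (sharpness).** *Let $\mathcal J$ contain no two cyclically adjacent nodes, and let $|\mathcal J|<n/2$; for instance, $|\mathcal J|=1$. For either $\sigma$, there is a linear $f\in\mathcal L^\sigma_\infty$ on $\mathbb R^n$ such that $f_g$ has a nonhyperbolic equilibrium near $0$ for every $C^1$-small $g$.*

Openness comes from the following criterion.

**Theorem C.** *A field $f\in\mathcal L_1^\sigma$ is Morse–Smale on $K$ if and only if*

**(H)** *all critical elements in $K$ are hyperbolic, and $K$ contains no saddle connection.*

*This property is open in $\mathcal L_1^\sigma$. If it holds and $K$ is positively invariant, then every nonwandering point in $\operatorname{int}K$ lies on a critical element.*

**Corollary D.** *For $1\le r\le\infty$ and either $\sigma$, the Morse–Smale fields are open and dense in each $\mathcal L^\sigma_r\cap\mathcal D_{o,R}$, and form a dense $G_\delta$ in the union of these classes. Each is structurally stable on $\overline B(o,R)$ under all $C^1$-small perturbations, including those that destroy the feedback structure.*

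The main new step is Lemma 8. It shows that if the available perturbations fail to unfold a degenerate orbit, then some $g_j$ must satisfy, on an interval, one of countably many differential equations. Sections 2 and 3 largely adapt known methods. They include proofs because we need both signs of feedback and arbitrary compact sets.

## 2. Linear equations

Consider
$$\dot v=A(t)v,\qquad A(t)\in\mathcal M^\sigma\text{ continuous},\tag{1}$$
with evolution operator $\Phi(t,s)$. Its adjoint equation is $\dot\varphi=-A(t)^T\varphi$.

If $x,y$ are solutions for $f\in\mathcal L_1^\sigma$, then $\dot x$ solves an equation of the form (1). So does $x-y$, with $A=\int_0^1Df(y+u(x-y))\,du\in\mathcal M^\sigma$.

For $v\ne0$, let $s^-(v)$ be the number of sign changes in $v_1,\dots,v_n$ after deleting zeros. Let $s^+(v)$ be the largest number obtainable by assigning signs to the zeros. For $0\le k\le n$ put
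$$C_k=\{v\ne0:s^+(v)<k\},\qquad D_k=\{v\ne0:s^-(v)\ge k\}.$$
These sets are open, disjoint, and invariant under nonzero scalar multiplication.

Call $k$ *admissible* if $k\in\{0,n\}$ or $(-1)^{k-1}=\sigma$. Of any two consecutive integers in $[0,n]$, at least one is admissible.

The next lemma is the Gantmacher–Krein argument in cyclic form; compare [FO, WM, CZ].

**Lemma 1.** *Let $T=\Phi(t,s)$ with $t>s$, and let $k$ be admissible.*

(a) *If $v\ne0$, then $v\in D_k$ or $Tv\in C_k$. In particular, $TC_k\subset C_k$ and $T^{-1}D_k\subset D_k$.*

(b) *Order the eigenvalues of $T$ by decreasing modulus. Then $\lambda_1\cdots\lambda_k>0$, and $|\lambda_k|>|\lambda_{k+1}|$ if $0<k<n$. The spectral subspaces $E_k$ and $F_k$ of the first $k$ and last $n-k$ eigenvalues satisfy $E_k\setminus\{0\}\subset C_k$ and $F_k\setminus\{0\}\subset D_k$.*

*Proof.* The cases $k=0,n$ are immediate, since $\det T>0$. Let $0<k<n$.

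The standard basis of $\Lambda^k\mathbb R^n$ is indexed by $k$-subsets of the nodes. In the equation induced by (1) on $\Lambda^k\mathbb R^n$, off-diagonal entries correspond to moving one element of a subset to a vacant neighbouring node. Such an entry is some $b_i$ or $c_i$, multiplied by $\sigma(-1)^{k-1}=1$ if the move is between $n$ and $1$. Moves in one fixed direction around the cycle connect any two $k$-subsets. The induced system is thus cooperative and irreducible, so all $k\times k$ minors of $T$ are positive.

Call an $n\times k$ matrix *positive* if all its maximal minors are positive. We use two observations.

First, if $P$ is positive and $w=Py\ne0$, then $w\in C_k$. Otherwise $w$ weakly alternates on some $k+1$ rows. Expanding the vanishing determinant of $[w,P]$ on these rows shows that $w$ vanishes on them, which forces $y=0$.

Second, suppose $0\ne v\notin D_k$. Split $1,\dots,n$ into $k$ nonempty consecutive blocks on each of which $v$ has weakly constant sign. Then $v=By$, where the columns of $B$ are nonzero, nonnegative, and supported on the respective blocks. The maximal minors of $B$ are nonnegative and not all zero. By Cauchy–Binet, $TB$ is positive, and $P^TB$ is invertible for every positive $P$.

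Positivity of $TB$ gives (a). Perron's theorem for $\Lambda^kT$ gives the eigenvalue assertions and shows that $E_k$ is the range of a positive matrix. Applied to $T^T$, it gives $F_k=\ker P^T$ with $P$ positive. The two observations now give the inclusions. ∎

**Lemma 2.**

(a) *A solution of (1), or of its adjoint, is zero if two cyclically adjacent components vanish on an interval.*

(b) *If $b_1\equiv b_n\equiv0$, it suffices that the first component vanish on an interval.*

(c) *Every interval contains times $s<t$ with $\Phi_{12}(t,s)\ne0$. The same holds for $\Phi_{21}$.*

*Proof.* (a) Suppose $v_i=v_{i+1}=0$ on an interval. On a subinterval, all $b_l>0$ or all $c_l>0$. The equations then give $v_{i+2}=0$ or $v_{i-1}=0$, respectively, and we continue around the cycle. The same argument applies to the adjoint, since $A^T\in\mathcal M^\sigma$.

(b) Here all $c_l>0$. The first equation gives $v_n=0$, and the first adjoint equation gives $\varphi_2=0$. Apply (a).

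(c) Suppose $\Phi_{12}(t,s)=0$ for all $s<t$ in the interval. Differentiating at $t=s$ gives $b_1\equiv0$ there, so $c_1>0$. The first equation then shows that $v=\Phi(\cdot,s)\mathbf e_2$ has $v_1=v_n=0$ on an interval, contradicting (a). The case of $\Phi_{21}$ is symmetric. ∎

## 3. Proof of Theorem C

Write $\phi^t$ for the flow. We use two standard facts about a hyperbolic critical element $\gamma$ of a $C^1$ field [HPS]. Put $i=i(\gamma)$ and $\delta=\dim\gamma\in\{0,1\}$. Let $\tau$ be its period, with $\tau=1$ for an equilibrium.

**(S1)** The manifolds $W^u(\gamma)$ and $W^s(\gamma)$ are $C^1$. At $p\in\gamma$ they are tangent to the spectral subspaces of the first $i+\delta$ and last $n-i$ eigenvalues of $D\phi^\tau(p)$. Every solution in them is asymptotic, in the corresponding time direction, to a solution $p(t)$ in $\gamma$, and lies in the strong unstable or strong stable manifold of $p(t)$. These are tangent to the spectral subspaces of the first $i$ and last $n-i-\delta$ eigenvalues.

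**(S2)** There is a neighbourhood $N$ of $\gamma$ such that every half-orbit contained in $N$ converges to $\gamma$. For every $C^1$-close field, the only complete orbit in $N$ is a hyperbolic critical element of the same dimension and index.

Following [CZ], define the *rank* $\rho(\gamma)=2i(\gamma)+\dim\gamma$. The next lemma is automatic transversality, essentially as in [FO, CZ].

**Lemma 3.** *Let $c$ be a connection between hyperbolic critical elements $\gamma^\pm$ that is not a saddle connection. Then it is transverse, and $\rho(\gamma^-)>\rho(\gamma^+)$.*

*Proof.* Write $i^\pm,\delta^\pm$ for the indices and dimensions, and $p^\pm(t)$ for the asymptotic solutions. We first show that
$$i^-\ge i^++\delta^+.\tag{2}$$
Otherwise, choose an admissible $k\in[i^-,i^++\delta^+]$. By (S1) and Lemma 1(b), $c(t)-p^-(t)\in C_k$ along a sequence $t\to-\infty$. By Lemma 1(a), this holds for all $t$. Similarly, $c(t)-p^+(t)\in D_k$ for all $t$. In particular, $v=p^+-p^-$ is a nonzero solution of an equation (1).

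Both $p^\pm$ are periodic or constant, so there are $t_m\to\infty$ with $v(t\pm t_m)\to v(t)$. Hence, for all $t$,
$$v(t)=\lim_m(c-p^-)(t+t_m)\notin D_k,\qquad -v(t)=\lim_m(c-p^+)(t-t_m)\notin C_k.$$
This contradicts Lemma 1(a) and proves (2).

Since $c$ is not a saddle connection, (2) gives both $\rho(\gamma^-)>\rho(\gamma^+)$ and $i^-+\delta^->i^+$. Choose an admissible $k\in[i^+,i^-+\delta^-]$.

The space $T_{p^-(0)}W^u(\gamma^-)$ contains $E_k$. Nearby tangent spaces of the local unstable manifold therefore contain $k$-dimensional subspaces of $C_k\cup\{0\}$. By forward transport, so does $T_{c(0)}W^u(\gamma^-)$. Likewise, $T_{c(0)}W^s(\gamma^+)$ contains an $(n-k)$-dimensional subspace of $D_k\cup\{0\}$. These two subspaces are complementary. ∎

The following argument is modelled on Fiedler and Mallet-Paret [FM].

**Lemma 4.** *Suppose the forward orbit of $x$ has compact closure in $\Omega$. If $y\in\omega(x)$ and $z\in\omega(y)$, then $z$ is periodic or $\omega(z)$ consists of equilibria.*

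*Proof.* Call a solution of (1) *steady* on an interval if, for each admissible $k$, it stays in $C_k$ or stays in $D_k$. We record three facts.

- Every nonzero solution is eventually steady, by Lemma 1(a).
- Let a nonzero solution on $\mathbb R$ be a pointwise limit of solutions that are steady on intervals exhausting $\mathbb R$. Then it is steady. Indeed, for each admissible $k$ it avoids $D_k$ at all times or avoids $C_k$ at all times, and Lemma 1(a) applies.
- A steady solution never has $v_1=v_2=0$. Otherwise $s^+(v)\ge s^-(v)+2$, and $v\notin C_k\cup D_k$ for an admissible $k\in\{s^-(v)+1,s^-(v)+2\}$.

We may assume that $y$ is neither an equilibrium nor periodic. By the first two facts, $\dot y$ and $y(\cdot+\tau)-y$, for $\tau\ne0$, are steady on $\mathbb R$. Let $\Lambda=\overline{y(\mathbb R)}$. Taking limits again, differences of distinct solutions in $\Lambda$ are steady, as are derivatives of nonconstant solutions in $\Lambda$. Thus $\pi(x)=(x_1,x_2)$ embeds $\Lambda$ in the plane, and $\pi f$ vanishes on $\Lambda$ only at equilibria.

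Suppose $w\in\omega(z)$ is not an equilibrium. Choose a short open segment $S\ni\pi w$ such that the projected orbits of $\Lambda$ meeting $\overline S$ all cross it transversally in the same direction. The curve $\pi y(t)$ is simple, so by the Jordan curve theorem its successive crossings are monotone along $S$. Each point of $\pi\omega(y)\cap S$ is a limit of such crossings with times tending to infinity. Hence there is at most one such point. Since $\pi z(t)$ crosses $S$ at arbitrarily large times, $z$ is periodic. ∎

**An exit principle.** Assume (H). Let $f_\nu\to f$ in $\mathcal L_1^\sigma$, and let $x_\nu$ be orbit segments of $f_\nu$ in $K$. Suppose all their accumulation points lie in a compact $f$-invariant set $L\subset K$. We say that the segments *leave* a critical element $\gamma\subset L$ if their initial points tend to $\gamma$ while their endpoints stay away from $\gamma$.

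**(E)** *If every orbit in $L$ converges forward to a critical element, then the segments cannot leave an element of minimal rank in $L$.*

To prove this, take the first point of each segment at a fixed small distance from $\gamma$. The time needed to reach it tends to infinity, by continuous dependence. By (S2), a limit of these points lies in $(L\cap W^u(\gamma))\setminus\gamma$. Its orbit is a connection, which by (H) and Lemma 3 ends at an element of smaller rank in $L$. This proves (E). The time-reversed statement, with maximal rank, has the same proof.

**Proof of Theorem C.** Along a saddle connection, the two tangent spaces have dimensions adding to $n$ and share the flow direction. They cannot be transverse, so (H) is necessary. Now assume (H).

*Step 1: convergence.* Let $L$ be the $\alpha$- or $\omega$-limit set of a complete orbit in $K$. If every orbit in $L$ converges forward to a critical element, then $L$ is a single critical element. Otherwise, segments of the original orbit would leave an element of minimal rank, contrary to (E).

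Let $x$ lie on a complete orbit in $K$, and let $y\in\omega(x)$. The equilibria in $K$ are finite in number. By Lemma 4 and connectedness, $\omega(z)$ is a critical element for every $z\in\omega(y)$. The preceding paragraph shows that $\omega(y)$ is a critical element, and then that $\omega(x)$ is one. Since this holds for all such $x$, the same paragraph applies to $\alpha(x)$. Lemma 3 now gives (M2) and (M3).

*Step 2: finiteness and persistence of hyperbolicity.* Let $f_\nu\to f$, and let $\gamma_\nu\subset K$ be critical elements of $f_\nu$. A subsequence converges in the Hausdorff metric to a compact invariant set $L$. By (E), $L$ is a single critical element. By (S2), $\gamma_\nu$ is its hyperbolic continuation for large $\nu$ in the subsequence.

Taking $f_\nu=f$ proves (M1). The general case shows that fields near $f$ have only hyperbolic critical elements in $K$.

*Step 3: no saddle connections nearby.* Suppose $f_\nu\to f$ have saddle connections in $K$. After passing to a subsequence, their endpoints converge to equilibria $p^\pm$ of equal index, and their closures converge to a compact invariant set $L$.

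By (E), $p^+$ is the only element of minimal rank in $L$. By its reverse, $p^-$ is the only element of maximal rank. Their ranks agree, so $p^-=p^+$ is the only critical element in $L$. By (M2) and (M3), $L=\{p^+\}$, which contradicts (S2). Thus (H) is open.

*Step 4: nonwandering points.* Let $K$ be positively invariant and $x\in\operatorname{int}K$ nonwandering. There are segments $x_\nu:[0,T_\nu]\to K$ with $T_\nu\to\infty$ and both endpoints tending to $x$. Let $L$ be a Hausdorff limit of these segments.

The set $L$ contains the complete orbit of $x$. Any other point of $L$ is a limit of points $x_\nu(t_\nu)$ with $t_\nu\to\infty$ and $T_\nu-t_\nu\to\infty$. Hence $L$ is invariant. By (E), an element of minimal rank in $L$ must contain $x$. ∎

## 4. Proof of Theorem A

### 4.1. Random perturbations

Fix $K$, and replace $\Omega$ by a relatively compact convex open neighbourhood of $K$. Then $Df$ has a concave modulus of continuity $\kappa$ with $\kappa(t)\ge t$. Choose a compact interval $I$ with $\overline\Omega\subset(\operatorname{int}I)^n$, and let $Y=C^1(I)^{\mathcal J}$. The map $(x,g)\mapsto f_g(x)$ is $C^1$ on $\Omega\times Y$. Hence the flow $\phi_g^t(x)$ is $C^1$ in $(t,x,g)$.

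If $r\ge2$, put $\theta=0$. If $r=1$, choose $\theta\in C^1(\mathbb R)$ such that $\theta'$ has modulus of continuity $O(\kappa)$ on no interval. Such a function exists by Baire's theorem: for each rational interval and each integer $M$, the functions with modulus $M\kappa$ on that interval form a closed nowhere dense subset of $C(\mathbb R)$.

Fix any $g^0\in X$ and set
$$g_j^a(s)=g_j^0(s)+a_{j*}\theta(s)+\sum_{k\ge0}a_{jk}\frac{s^k}{k!},\qquad j\in\mathcal J.$$
All coefficients are independent and uniform on $[-\varepsilon,\varepsilon]$. They range over a compact metrizable cube $Q$, and $a\mapsto g^a$ is continuous into $X$. We usually write $g$ for $g^a$.

**Proposition 5.** *Almost surely, $f_g$ has only hyperbolic critical elements and has no saddle connection.*

This proposition implies Theorem A. Theorem C turns its conclusion into the Morse–Smale property on $K$ and supplies openness. The law of $g^a-g^0$ is compactly supported and independent of $g^0$, which gives prevalence and density. Polynomials are dense in $X$. Parts 2 and 3 follow by exhausting the original domain by compact sets.

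**Lemma 6.** *Let $F$ be a $C^1$ map from an open subset of $\mathbb R^d\times Y$ to $\mathbb R^N$, where $d\le N$. Almost surely, there is no zero $(y,g^a)$ of $F$ at which $DF$ is onto but $D_yF$ is not.*

*Proof.* Polynomials are dense in $C^1(I)$. So if $DF$ is onto, it remains onto for some $m$ when the variations of $g$ are restricted to polynomials of degree at most $m$. For fixed $m$, the corresponding bad pairs $(y,a)$ form a locally closed subset of $\mathbb R^d\times Q$. Its projection to $Q$ is a countable union of compact sets, hence measurable.

Freeze all coefficients except the $M=(m+1)|\mathcal J|$ coefficients $a_{jk}$ with $0\le k\le m$. The zeros at which the restricted derivative is onto form a $C^1$ manifold of dimension $d+M-N$.

If $d<N$, its projection to $\mathbb R^M$ is null. If $d=N$, the bad points are critical points of this projection. Their image is null by Sard's theorem, which needs only $C^1$ regularity in equal dimensions. Apply Fubini's theorem and take the union over $m$. ∎

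### 4.2. One coordinate distinguishes nonconstant solutions

The next lemma uses a dimension count familiar from generic observability; compare Joly [J].

**Lemma 7.** *Almost surely, the following holds for every $j\in\mathcal J$ and all nonconstant solutions $x,y$ of $f_g$ on any interval.*

(a) *$x_j$ is not constant.*

(b) *If $x_j\equiv y_j$, then $x\equiv y$.*

*Proof.* If $\mathcal J=\{1\}$ and (U) holds, apply Lemma 2(b) to $\dot x$ and $x-y$.

Now let $\mathcal J=\{1,2\}$ and $N=2n+1$. For rational times $0<t_1<\dots<t_N$, consider the maps
$$(x(0),g)\mapsto\big(x_1(t_k)-x_1(0)\big)_{k\le N},\qquad (x(0),y(0),g)\mapsto\big(x_1(t_k)-y_1(t_k)\big)_{k\le N},$$
and the analogous maps for the second coordinate. By Lemma 6, almost surely none of these countably many maps has a zero with surjective derivative. Fix such a $g$.

Suppose a solution $x$ has $\dot x_2\ne0$ on $[0,\delta]$. By Lemma 2(c), choose
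$$0<s_1<t_1<\dots<s_N<t_N<\delta$$
with $t_k$ rational and $\Phi_{12}(t_k,s_k)\ne0$, where $\Phi$ belongs to the variational equation along $x$. The derivative of $x_1(t_k)$ with respect to $g_2$, in the direction $h$, is
$$\int_0^{t_k}\Phi_{12}(t_k,s)\,h(x_2(s))\,ds.$$
Narrow bumps $h$ at the points $x_2(s_l)$ give a triangular matrix with nonzero diagonal. Thus the derivative of $(x_1(t_k))_{k\le N}$ is onto, using only variations supported in $x_2([0,\delta])$.

If (a) fails for $j=1$, Lemma 2(a) gives a subinterval on which $\dot x_2\ne0$. After a time shift, the first map has a zero with surjective derivative, a contradiction. The case $j=2$ is symmetric.

If (b) fails for $j=1$, then Lemma 2(a) and part (a) give a subinterval on which $\dot x_2\ne0$ and the ranges of $x_2$ and $y_2$ are disjoint. The variations above do not affect $y$. So the second map has a zero with surjective derivative, again a contradiction. The case $j=2$ is symmetric. ∎

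### 4.3. The unfolding lemma

**Lemma 8.** *Almost surely, the following holds. Let $x:\mathbb T\to\Omega$ be either*

- *a nonconstant periodic solution of $f_g$, with $\mathbb T=\mathbb R/\tau\mathbb Z$ and $\tau$ its minimal period, or*
- *a connection of $f_g$ between equilibria, with $\mathbb T=\mathbb R$.*

*Let $\varphi\ne0$ be an integrable solution on $\mathbb T$ of $\dot\varphi=-Df_g(x)^T\varphi$. Then, for some $j\in\mathcal J$ and $h\in C^1(I)$,*
$$\int_{\mathbb T}\varphi_j(t)\,h(x_j(t))\,dt\ne0.$$

The difficulty is that $x_j$ can take each value several times, and the contributions of these visits may cancel.

*Proof.* Assume that $g$ satisfies Lemma 7 and that all the integrals vanish for some $x,\varphi$. We show that $g$ belongs to a null set that does not depend on $x$ or $\varphi$.

*Step 1: the cancellation identity.* By Lemma 2(a) or (b), some $\varphi_j$ with $j\in\mathcal J$ is not identically zero. By Lemma 7(a), $\varphi_j\dot x_j\ne0$ on some time interval. We take $j=1$; for $j=2$, exchange the indices below.

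The map $x_1:\mathbb T\to\mathbb R$ is proper over the complement of its at most two limit values. By Sard's theorem, the image of the chosen time interval contains a regular value that is not a limit value. Over a small interval $J$ around this value, the full preimage consists of finitely many $C^1$ branches $t_1(s),\dots,t_m(s)$. We number them so that $\varphi_1\dot x_1\ne0$ on the first.

Changing variables in the integral, for all $h$ supported in $J$, gives
$$\sum_{l=1}^m\frac{\varphi_1(t_l(s))}{|\dot x_1(t_l(s))|}=0,\qquad s\in J.\tag{3}$$

No two of the velocities $\dot x_1(t_l(s))=1/t_l'(s)$ agree on a subinterval. Otherwise the two branches would differ there by a constant $u\ne0$ in $\mathbb T$. The distinct solutions $x$ and $x(\cdot+u)$ would then contradict Lemma 7(b). After shrinking $J$, the $m$ velocities are pairwise distinct at every $s\in J$.

*Step 2: variables whose equations do not contain $g_1'$.* Put $\mu=\varphi_1\dot x_1$. When we differentiate using the variational and adjoint equations, the diagonal terms cancel:
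$$\dot\mu=\sum_{i\ne1}\big(\varphi_1\,\partial_if_1(x)\,\dot x_i-\varphi_i\,\partial_1f_i(x)\,\dot x_1\big).\tag{4}$$
Let $\hat f=f_g-g_1(x_1)\mathbf e_1$, which does not depend on $g_1$. With $z=g_1(x_1)$, we have on each branch
$$\dot x=\hat f(x)+z\mathbf e_1,\qquad \varphi_1=\frac{\mu}{f_1(x)+z},\qquad \dot\varphi_i=-\sum_p\varphi_p\,\partial_i\hat f_p(x)\quad(i\ne1).\tag{5}$$

Set $w=(x,\mu,\varphi_2,\dots,\varphi_n)\in\mathbb R^{2n}$ and $w^l(s)=w(t_l(s))$. Dividing the differential equations in (4) and (5) by $\dot x_1=f_1(x)+z$ gives
$$\frac{dw^l}{ds}=V(w^l,z),\qquad l=1,\dots,m,\tag{6}$$
with the same $z=g_1(s)$ on all branches. The map $V$ is defined where $f_1(x)+z\ne0$ and depends only on $\hat f$. It is $C^1$ if $r\ge2$.

*Step 3: a differential equation for $g_1$.* Let $\epsilon_l$ be the sign of $\dot x_1$ on the $l$-th branch. Define
$$R_0(w^1,\dots,w^m,z)=\sum_{l=1}^m\frac{\epsilon_l\,\mu^l}{(f_1(x^l)+z)^2},\qquad R_k=\partial_z^kR_0 .$$
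Identity (3) says that $R_0$ vanishes along the curve $\Gamma(s)=(w^1(s),\dots,w^m(s),g_1(s))$.

For fixed $s$, the function $z\mapsto R_0(w^1(s),\dots,w^m(s),z)$ is rational. It is not identically zero, because the numbers $f_1(x^l(s))$ are distinct by Step 1 and $\mu^1(s)\ne0$. Its derivatives therefore cannot all vanish at $z=g_1(s)$.

Consequently, for some $k\ge0$, the function $R_k\circ\Gamma$ vanishes identically on $J$ and $R_{k+1}\circ\Gamma$ does not. Shrink $J$ to a compact rational interval on which $R_{k+1}\circ\Gamma$ has no zero. Differentiating $R_k\circ\Gamma=0$ shows that $z=g_1(s)$ satisfies
$$\frac{dz}{ds}=-\frac1{R_{k+1}}\sum_{l=1}^mD_{w^l}R_k\cdot V(w^l,z).\tag{7}$$

Equations (6) and (7) form a closed autonomous system on an open subset of $\mathbb R^D$, where $D=2nm+1$. It is determined by $\hat f$ and the discrete data $(m,k,\epsilon_1,\dots,\epsilon_m)$.

*Step 4: probability zero when $r\ge2$.* In this case the system (6)–(7) is $C^1$. Fix its discrete data and rational numbers $s_0<\dots<s_D$. Consider the event that some solution on $[s_0,s_D]$ has $z(s_i)=g_1(s_i)$ for all $i$. This event is measurable, being the projection of a locally closed subset of $\mathbb R^D\times Q$.

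Freeze all coefficients except $a_{10},\dots,a_{1D}$. This fixes $\hat f$, and hence the system. The possible vectors $(z(s_0),\dots,z(s_D))$ form a $C^1$ image of an open subset of $\mathbb R^D$, which is null in $\mathbb R^{D+1}$. By Vandermonde's determinant, $(g_1(s_0),\dots,g_1(s_D))$ is an invertible affine function of the free coefficients. The event therefore has probability zero. There are countably many such events, and Step 3 places $g$ in one of them.

*Step 5: probability zero when $r=1$.* The functions $R_k$ involve only $x^l$, $\mu^l$ and $z$. By (4), the right side of (7) along $\Gamma$ is therefore a rational expression, with nonvanishing denominators, in two kinds of terms:

- the components of $\dot x(t_l(s))$ and $\varphi(t_l(s))$, which are $C^1$ in $s$;
- the entries of $Df(x^l(s))$, which have modulus of continuity $O(\kappa)$.

Hence $g_1'$ has modulus $O(\kappa)$ on $J$. The functions with this property form a Borel linear subspace of $C^1(\mathbb R)$ that does not contain $\theta$. With the other coefficients fixed, at most one value of $a_{1*}$ puts $g_1$ in this subspace. Fubini's theorem and a union over rational $J$ complete the proof. ∎

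### 4.4. Proof of Proposition 5

**Equilibria.** Apply Lemma 6 to $F(x,g)=f_g(x)$. A vector $\psi$ orthogonal to the range of $DF$ satisfies $Df_g(x)^T\psi=0$ and $\psi_j=0$ for $j\in\mathcal J$. It is a constant solution of the adjoint equation, so $\psi=0$ by Lemma 2. Thus, almost surely, every equilibrium has an invertible Jacobian.

To exclude nonzero imaginary eigenvalues, let $A\in\mathcal M^\sigma$ and write
$$\det(\lambda-A-u\mathbf e_1\mathbf e_1^T)=\chi(\lambda)-u\chi_1(\lambda).$$
Here $\chi_1$ is the characteristic polynomial of $A$ with its first row and column deleted. That matrix is tridiagonal, with nonnegative products of opposite off-diagonal entries. So $\chi_1$ is also the characteristic polynomial of a symmetric matrix, and its roots are real.

Put $q=\chi/\chi_1$. If $u$ is real and $\lambda\in i\mathbb R\setminus\{0\}$ is an eigenvalue, then $u=q(\lambda)=q(-\lambda)$. Since $q(\lambda)-q(-\lambda)\sim2\lambda$ at infinity, only finitely many such $\lambda$, and hence finitely many such $u$, exist.

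The event that some equilibrium has an invertible but nonhyperbolic Jacobian is a countable union of compact subsets of $Q$. Freeze all coefficients except $(\alpha,\beta)=(a_{10},a_{11})$. The equilibria with invertible Jacobian lie on countably many local $C^1$ branches $p(\alpha,\beta)$. Near a parameter $(\alpha_0,\beta_0)$ on one branch, use the local coordinates
$$(\alpha',u)\longmapsto\big(\alpha'-u\,p_1(\alpha',\beta_0),\ \beta_0+u\big).$$
Varying $u$ keeps the equilibrium fixed and adds $u\mathbf e_1\mathbf e_1^T$ to its Jacobian. For each $\alpha'$, only finitely many $u$ are bad. By Fubini's theorem, all equilibria are almost surely hyperbolic.

**Periodic orbits.** Apply Lemma 6 to the countably many maps
$$F(x,\tau,g)=\phi_g^\tau(x)-x,\qquad x\in\{x_i=c\},\quad 1\le i\le n,\ c\in\mathbb Q.$$
Every periodic orbit crosses one of these hyperplanes transversally. At such a crossing, let $\tau$ be the minimal period, $M$ the monodromy matrix, and $v=f_g(x)$. Since $Mv=v$, the range of $D_{(x,\tau)}F$ is $\operatorname{Ran}(M-\mathrm{Id})+\mathbb Rv$.

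If $\psi$ is orthogonal to the range of $DF$, then $\varphi(t)=\Phi(\tau,t)^T\psi$ is a $\tau$-periodic adjoint solution. By variation of constants, all the integrals in Lemma 8 vanish, so $\psi=0$. Lemmas 8 and 6 thus give, almost surely,
$$\operatorname{Ran}(M-\mathrm{Id})+\mathbb Rv=\mathbb R^n$$
for every periodic orbit. It follows that $\ker(M-\mathrm{Id})=\mathbb Rv$ and $v\notin\operatorname{Ran}(M-\mathrm{Id})$. So the multiplier $1$ is algebraically simple.

Suppose another multiplier has modulus one. By Lemma 1(b), there are then exactly two such multipliers, $\lambda_{k+1}$ and $\lambda_{k+2}$, with $k$ and $k+2$ admissible. Their product is positive, so both equal $1$. This contradiction shows that the orbit is hyperbolic.

**Saddle connections.** Near a pair consisting of $g\in Y$ and a hyperbolic equilibrium of $f_g$, apply the implicit function theorem to the Lyapunov–Perron equations. It parametrizes the half-orbits in the local unstable and stable manifolds by maps
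$$u^-(\xi,g)\in C_b((-\infty,0],\mathbb R^n),\qquad u^+(\eta,g)\in C_b([0,\infty),\mathbb R^n).$$
These maps are $C^1$, because $(u,g)\mapsto f_g\circ u$ is $C^1$. Since $Y$ is separable, countably many such parametrizations cover all pairs.

For two parametrizations at equilibria of equal index, and for $T\in\mathbb N$, put
$$F(\xi,\eta,g)=\phi_g^T\big(u^-(\xi,g)(0)\big)-\phi_g^{-T}\big(u^+(\eta,g)(0)\big).$$
Here $(\xi,\eta)$ ranges over an open subset of $\mathbb R^n$. Every saddle connection $x$ gives a zero of one of these countably many maps. At that zero,
$$\operatorname{Ran}D_{(\xi,\eta)}F=T_{x(0)}W^u+T_{x(0)}W^s\ne\mathbb R^n.$$

Let $\psi$ be orthogonal to the range of $DF$. It is orthogonal to both tangent spaces. By the exponential dichotomies on the two half-lines, the adjoint solution with $\varphi(0)=\psi$ decays exponentially as $t\to\pm\infty$ [Pa].

The derivative of $F$ with respect to $g_j$, in the direction $h$, is $v^-(0)-v^+(0)$. Here $v^\pm$ are bounded on the respective half-lines and solve
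$$\dot v=Df_g(x)v+h(x_j)\mathbf e_j.$$
Since $\frac d{dt}\langle\varphi,v^\pm\rangle=\varphi_jh(x_j)$, we obtain
$$0=\langle\psi,v^-(0)-v^+(0)\rangle=\int_{\mathbb R}\varphi_j\,h(x_j)\,dt.$$
If $g$ satisfies Lemma 8, this forces $\psi=0$. Then $DF$ is onto while $D_{(\xi,\eta)}F$ is not, which Lemma 6 almost surely excludes.

This proves Proposition 5 and Theorem A. ∎

## 5. Sharpness and structural stability

**Proof of Proposition B.** Since $2|\mathcal J|<n$, some edge of the cycle has both endpoints outside $\mathcal J$. Going around the cycle from that edge, choose $v$ with
$$v_i=\pm1\quad(i\notin\mathcal J),\qquad v_j=0,\quad v_{j-1}=-v_{j+1}\quad(j\in\mathcal J).$$
Take all $b_i=c_i=1$. Put $d_i=-(v_{i-1}+v_{i+1})/v_i$ off $\mathcal J$, and $d_j=0$ on $\mathcal J$. The resulting $A\in\mathcal M^\sigma$ is symmetric, and $Av=0$.

Let $P$ be the projection onto the coordinates in $\mathcal J$, and let $Z=\ker A\cap\ker P$. Then $v\in Z$, and both $A$ and $P$ have range in $Z^\perp$.

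If $(A-iP)w=0$ for a complex vector $w$, the imaginary part of $\bar w^T(A-iP)w$ gives $Pw=0$, and then $Aw=0$. So $\det\big((A-tP)|_{Z^\perp}\big)$ is a nonzero polynomial in $t$. Fix a real $t$ that is not a root, and let $f(x)=(A-tP)x$.

Every $f_g$ maps $Z^\perp$ into itself. For small $g$, the implicit function theorem gives an equilibrium in $Z^\perp$ near $0$. It is nonhyperbolic, because $Df_g(x)v=0$ for all $x$. ∎

**Proof of Corollary D.** Let $f\in\mathcal L_r^\sigma\cap\mathcal D_{o,R}$ and $B=\overline B(o,R)$. The distance to $o$ strictly decreases along orbits outside a slightly smaller ball. Hence all nonwandering points and all compact invariant sets lie in $\operatorname{int}B$. By Theorem C, the following are equivalent:

- $f$ is Morse–Smale on $B$.
- $f$ is Morse–Smale on every compact set.
- $f$ is Morse–Smale in the usual sense, used in [CZ]: its nonwandering set is a finite union of hyperbolic critical elements with transverse invariant manifolds.

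By Theorem C, the first description gives openness in $\mathcal L_r^\sigma\cap\mathcal D_{o,R}$, and the second gives the $G_\delta$ property in the union.

For density, first replace $f$ by $f-\eta(x-o)$ with small $\eta>0$. Further perturbations of supremum norm below $\eta R$ then remain in $\mathcal D_{o,R}$. Apply Theorem A on $B$, and multiply the resulting small $g_j$ by a fixed smooth cutoff equal to $1$ near the coordinate projections of $B$.

For stability we use the theorem of Palis and Smale [PS]; see also [R]. It states that a Morse–Smale field on a closed manifold is orbit equivalent to every $C^1$-close field, by a homeomorphism close to the identity.

Identify $B$ with the southern hemisphere of $S^n$. Extend $f|_B$ so that the north pole is a hyperbolic source and latitude strictly decreases elsewhere in the northern hemisphere. The extension is Morse–Smale, since the new unstable manifold is open. Any field $C^1$-close to $f$ on $B$ has a nearby extension of the same kind. We obtain an orbit equivalence $H$ fixing the pole.

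Both $H(\partial B)$ and $\partial B$ are compact and meet every nonconstant perturbed orbit issuing from the pole exactly once. Sliding along these orbits, we may arrange that $H(\partial B)=\partial B$. Then $H$ restricts to an orbit equivalence of $B$. ∎

Theorem A gives no bound on the degree of the polynomials, and structural stability is asserted on the trapping ball, not on all of $\Omega$.
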